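\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newenvironment{prf}{\noindent{\it Proof:}\\}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\large\bf A short proof of the existence of quantum isometry groups\\
for compact subsets of Euclidean spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Goswami's theorem that there is a universal compact quantum group acting isometrically on any compact subset of $\IR^n$. The only property of the Euclidean metric that we use is that its square is a kernel of finite rank. The proof therefore applies to every compact metric space $(X,d)$ such that $\phi\circ d$ has finite rank for some continuous one-to-one function $\phi$. This includes all the spaces treated by Goswami, as well as compact subsets of hyperbolic spaces.
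\end{abstract}

\section{Introduction}

The study of quantum symmetries of classical spaces began with Wang's discovery \cite{wang2} that a finite set has a universal compact quantum group (CQG) of symmetries. Banica \cite{ban1} carried this over to finite metric spaces. Goswami \cite{gos} then defined isometric actions of a CQG on an arbitrary compact metric space $(X,d)$. In this generality it is not obvious that a universal isometric action exists. The main result of \cite{gos} (Theorem 4.8, with its extension Corollary 4.9) says that it does when $X$ is a subset of $\IR^n$, and more generally when $X$ embeds isometrically in $\IR^n$ after $d$ is composed with a homeomorphism of $\IR^+$.

The proof in \cite{gos}, which is the only one known to us, realizes the universal object as a quantum subgroup of the free orthogonal quantum group $A_o(n)$ of \cite{wang1}. It shows that each isometric action is affine, and then that its linear part is orthogonal. Next, by a duality argument in a quotient of a free product, it finds a point of $\IR^n$ fixed by all isometric actions at once. Only then can the universal object be constructed. The later existence theorems for spaces with a uniformly distributed measure \cite{cg} and for countable spaces \cite{chi2} also begin by finding something that all isometric actions fix, namely a measure.

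We show here that none of these preliminary steps is needed. The functions $d(x,\cdot)^2$ span a finite dimensional space $V$, and the kernel $d^2$ is described on $V$ by an invertible symmetric matrix $B$. The definition of isometry says, almost literally, that $V$ is invariant and that the matrix $u$ of the action on $V$ satisfies
\[ u^{-1}=Bu^tB^{-1}. \]
Since $B$ is indefinite, this relation does not make $u$ unitary. But it does not have to. The entries of $u$ are uniformly bounded because $\ast$-homomorphisms are contractive, so there is a universal such matrix. Woronowicz's definition of a compact matrix quantum group asks only for invertibility, so this matrix generates a CQG.

Several ingredients come from earlier work. The displayed relation is that of the quantum group of a bilinear form, due to Dubois-Violette and Launer \cite{dvl}. Replacing $d$ by a function of $d$, and looking at finite dimensional spaces attached to the resulting kernel, are ideas from \cite{gos0} and \cite{cg}, where these spaces are eigenspaces with respect to an invariant measure. Obtaining the coproduct from a universal property is the usual method, as in \cite{wang2} and \cite{gos}. The two parts of Lemma \ref{inj} are due in substance to Chirvasitu \cite{chi1} and So{\l}tan \cite{sol}. They are quoted in \cite{gos}, and we prove them directly. The proof uses only the standard facts recalled in Section 2.

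Section 3 contains the definition of isometric actions and Lemma \ref{inj}. The main theorem is proved in Section 4. In Section 5 we give examples, and recover the common fixed point and the relation with $A_o(n)$ as consequences of existence.

\section{Compact quantum groups and their actions}

We refer to \cite{woro2} and \cite{nt} for the general theory. All algebras and homomorphisms are unital, and tensor products of $C^*$ algebras are minimal. Linear maps are applied to matrices entry by entry, and $u^t$ is the transpose of $u$.

Let $(\clq,\Delta)$ be a CQG with Haar state $h$. We write $\clq_0$ for its canonical dense Hopf $\ast$-algebra, $\epsilon$ and $\kappa$ for the counit and the antipode, and $\pi_r:\clq\to\clq_r$ for the map onto the reduced version. The Haar state is faithful on $\clq_r$. The map $\pi_r$ is injective on $\clq_0$, which we regard as a subalgebra of both $\clq$ and $\clq_r$. One says that $\clq$ is of Kac type if $\kappa^2=\id$. This holds if and only if $\kappa$ has a bounded extension to $\clq_r$, and the extension is then a $\ast$-anti-automorphism (\cite{nt}, Section 1.7).

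The following is Woronowicz's description of compact matrix quantum groups (\cite{woro1}; see also \cite{nt}, Proposition 1.1.4). In general it asks that $u$ and $u^t$ be invertible. We need it only for self-adjoint entries, when $u^t=u^*$.

\begin{ppsn}\label{woro}
Let $\clq$ be a $C^*$ algebra generated by the self-adjoint entries of an invertible matrix $u\in M_N(\clq)$. Let $\Delta:\clq\to\clq\ot\clq$ be a $\ast$-homomorphism with $\Delta(u_{ij})=\sum_l u_{il}\ot u_{lj}$. Then $(\clq,\Delta)$ is a CQG, $\clq_0$ is the algebra generated by the $u_{ij}$, and $\kappa(u)=u^{-1}$.
\end{ppsn}

An action of $\clq$ on a compact space $X$ is a $\ast$-homomorphism $\alpha:C(X)\to C(X)\ot\clq$ such that $(\alpha\ot\id)\circ\alpha=(\id\ot\Delta)\circ\alpha$ and $\alpha(C(X))(1\ot\clq)$ has dense span. We view $\alpha(f)$ as a $\clq$-valued function on $X$, and put $\alpha_r=(\id\ot\pi_r)\circ\alpha$. The action is faithful if the values $\alpha(f)(y)$ generate $\clq$. Every action has a Peter--Weyl decomposition (Podle\'s \cite{pod}; see also \cite{sol}, Section 2).

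\begin{ppsn}\label{podles}
There are bounded functionals $\rho_\sigma$ on $\clq_r$, indexed by the classes of irreducible representations of $\clq$, such that the maps $E_\sigma=(\id\ot\rho_\sigma)\circ\alpha_r$ are idempotents on $C(X)$ with $E_\sigma E_\tau=0$ for $\sigma\ne\tau$. The span $\clc_0$ of their ranges is dense, and $\alpha$ restricts to a counital coaction $\clc_0\to\clc_0\ot_{\rm alg}\clq_0$. The values of $\alpha(E_\sigma f)$ lie in the span of the matrix coefficients of $\sigma$.
\end{ppsn}

If $q$ is a matrix coefficient of $\sigma$, then $h(q^*\alpha_r(f)(y))=h(q^*\alpha_r(E_\sigma f)(y))$. This is Schur orthogonality for $f\in\clc_0$, and it extends to all $f$ by continuity. Such elements $q$ span $\clq_0$ and $h$ is faithful on $\clq_r$, so
\begin{equation}\label{total}
E_\sigma f=0\ \mbox{ for all }\sigma\quad\Longrightarrow\quad\alpha_r(f)=0 .
\end{equation}

\section{Isometric actions of compact quantum groups}

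Let $(X,d)$ be a compact metric space. By a kernel we mean a continuous symmetric function $k:X\times X\to\IR$, and we write $k_x=k(x,\cdot)$.

\begin{dfn}
An action $\alpha$ on $X$ of a CQG of Kac type preserves the kernel $k$ if
\begin{equation}\label{iso}
\alpha_r(k_x)(y)=\kappa\big(\alpha_r(k_y)(x)\big)\qquad\mbox{for all }x,y\in X.
\end{equation}
It is isometric if it preserves $d$.
\end{dfn}

This is Definition 3.1 of \cite{gos}, written pointwise. The Kac condition is there to give a meaning to the right hand side, and it is automatic for faithful actions \cite{huang}. The isometric actions $(\clq,\alpha)$ form a category ${\bf Q}(X,d)$, whose morphisms are the $\ast$-homomorphisms that intertwine the coproducts and the actions. An object is universal if it has exactly one morphism to every object. The one we construct is faithful, so it does not matter whether faithfulness is required of the objects.

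The maps $f\mapsto\alpha_r(f)(y)$ and $\kappa$ commute with the continuous functional calculus. Hence, {\it if $\phi$ is a continuous one-to-one real function on $d(X\times X)$, an action is isometric if and only if it preserves $\phi\circ d$.}

\begin{lmma}\label{inj}
Let $\alpha$ be an isometric action. Then:\\
(i) $\alpha_r$ is injective.\\
(ii) Every finite dimensional subspace $V\subseteq C(X)$ with $\alpha_r(V)\subseteq V\ot\clq_r$ is contained in $\clc_0$.
\end{lmma}
\begin{prf}
(i) Let $y\in X$. The $\ast$-homomorphism $f\mapsto\alpha_r(f)(y)$ is, up to isomorphism onto its image, restriction to a nonempty closed subset of $X$. For $x$ in this subset, $\alpha_r(d_x)(y)$ is not invertible. By (\ref{iso}) neither is $\alpha_r(d_y)(x)$, so $\alpha_r(d_y)$ is not invertible. If $\alpha_r(f)=0$, then $d_y+|f|^2$ has image $\alpha_r(d_y)$, so it must vanish somewhere. This forces $f(y)=0$.

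(ii) The $E_\sigma$ map $V$ into itself. As they are mutually annihilating idempotents, only finitely many of them are nonzero on $V$. For $f\in V$, the function $f-\sum_\sigma E_\sigma f$ is killed by every $E_\sigma$, so it is zero by (\ref{total}) and (i).
\end{prf}

\section{Construction of the universal isometric action}

\subsection{Isometry as a matrix identity}

A kernel $k$ has {\it finite rank} if $V={\rm Span}\{k_x:x\in X\}$ is finite dimensional. Fix such a kernel and a basis $e_1,\ldots,e_N$ of $V$ consisting of real functions. Let $e(x)$ be the column vector with entries $e_i(x)$. By symmetry $k\in V\ot V$, so that
\begin{equation}\label{B}
k(x,y)=e(x)^tB\,e(y)
\end{equation}
for a real symmetric matrix $B$. This matrix is invertible, because the coordinate vectors $Be(x)$ of the functions $k_x$ span the whole space. We consider maps of the form
\begin{equation}\label{lin}
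\alpha(e_i)=\sum_{j=1}^N e_j\ot u_{ji},\qquad i=1,\ldots,N.
\end{equation}

\begin{lmma}\label{matrix}
Let $\alpha$ be an action on $X$ of a CQG $\clq$ of Kac type.\\
(i) If (\ref{lin}) holds with $u\in M_N(\clq_0)$, then $\alpha$ preserves $k$ if and only if $\kappa(u)=Bu^tB^{-1}$.\\
(ii) If $\alpha$ is isometric and preserves $k$, then (\ref{lin}) holds for an invertible $u\in M_N(\clq_0)$ with $u^{-1}=Bu^tB^{-1}$ and $\Delta(u_{ij})=\sum_l u_{il}\ot u_{lj}$.
\end{lmma}
\begin{prf}
(i) By (\ref{B}) and (\ref{lin}), the two sides of (\ref{iso}) are
\[ e(y)^tuB\,e(x)=e(x)^tBu^t\,e(y)\qquad\mbox{and}\qquad e(x)^t\kappa(u)B\,e(y). \]
Since the $e_i$ are linearly independent, they agree for all $x,y$ exactly when $Bu^t=\kappa(u)B$.

(ii) By (\ref{iso}) and (\ref{B}),
\[ \alpha_r(k_x)=\sum_{i,j}B_{ij}\,e_i\ot\kappa\big(\alpha_r(e_j)(x)\big)\in V\ot\clq_r . \]
So $V\subseteq\clc_0$ by Lemma \ref{inj}. As $\pi_r$ is injective on $\clq_0$, we get $\alpha(V)\subseteq V\ot\clq_0$. Thus $V$ is a comodule over $\clq_0$, and its matrix $u$ has the stated coproduct and satisfies $\epsilon(u)=I$. The antipode axiom gives $\kappa(u)=u^{-1}$, and (i) finishes the proof.
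\end{prf}

\subsection{Main result: existence of the quantum isometry group}

\begin{thm}\label{main}
Let $(X,d)$ be a compact metric space. Suppose that $k=\phi\circ d$ has finite rank for some continuous one-to-one function $\phi:d(X\times X)\to\IR$. Then ${\bf Q}(X,d)$ has a universal object $QISO(X,d)$. It is a compact matrix quantum group and it acts faithfully.
\end{thm}
\begin{prf}
We may assume that $X$ has more than one point, and we keep the notation above. Since $k_x(x)\ne k_x(y)$ for $x\ne y$, the $e_i$ separate points and so generate $C(X)$. Call an $N\times N$ matrix $u$ over a $C^*$ algebra $\cla$ {\it admissible} if
\begin{itemize}
\item[(a)] $u$ is invertible and $u^{-1}=Bu^tB^{-1}$;
\item[(b)] there is a $\ast$-homomorphism $\alpha_u:C(X)\to C(X)\ot\cla$ satisfying (\ref{lin}).
\end{itemize}
For instance, the identity matrix is admissible.

\medskip\noindent{\it There is a universal admissible matrix.}
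Choose real measures $\nu_j$ on $X$ with $\int e_l\,d\nu_j=\delta_{jl}$. If $u$ is admissible, then
\begin{equation}\label{entries}
u_{ji}=\int_X\alpha_u(e_i)(y)\,d\nu_j(y),
\end{equation}
so $u_{ji}$ is self-adjoint and $\|u_{ji}\|\le\|\nu_j\|\,\|e_i\|_\infty$. Therefore $\sup_u\|p(u)\|$, taken over all admissible $u$, is a finite $C^*$-seminorm on the noncommutative polynomials $p$ in $N^2$ self-adjoint variables $w_{ij}$. Let $\clu$ be the resulting $C^*$ algebra. Each admissible $u$ gives a $\ast$-homomorphism $\theta_u:\clu\to\cla$ with $\theta_u(w)=u$.

The matrix $w$ satisfies (a), which is a set of polynomial relations. To check (b), put $F_i=\sum_je_j\ot w_{ji}$. For a noncommutative polynomial $p$ in $N$ variables and $y\in X$,
\[ \big\|p(F_1,\ldots,F_N)(y)\big\|=\sup_u\big\|\alpha_u\big(p(e_1,\ldots,e_N)\big)(y)\big\|\le\big\|p(e_1,\ldots,e_N)\big\|_\infty . \]
Hence $e_i\mapsto F_i$ extends to a $\ast$-homomorphism $\alpha_w:C(X)\to C(X)\ot\clu$.

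\medskip\noindent{\it $\clu$ is a CQG of Kac type.}
Consider the matrices $w'=(w_{ij}\ot1)$ and $w''=(1\ot w_{ij})$ over $\clu\ot\clu$. The entries of $w'$ commute with those of $w''$, so $(w'w'')^t=(w'')^t(w')^t$ and the product $w'w''$ satisfies (a). It satisfies (b) with the map $(\alpha_w\ot\id)\circ\alpha_w$. Thus $\Delta=\theta_{w'w''}$ is a $\ast$-homomorphism with $\Delta(w_{ij})=\sum_lw_{il}\ot w_{lj}$. By Proposition \ref{woro}, $(\clu,\Delta)$ is a CQG and $\kappa(w)=Bw^tB^{-1}$. As $B$ is symmetric, it follows that $\kappa^2(w)=B\kappa(w)^tB^{-1}=w$, so $\kappa^2=\id$.

\medskip\noindent{\it $\alpha_w$ is a faithful isometric action.}
Coassociativity holds on the generators $e_i$ by the choice of $\Delta$. Let $\cld$ be the span of $\alpha_w(C(X))(1\ot\clu)$. If $f\ot1\in\cld$, then
\[ e_if\ot1=\sum_j\alpha_w(e_j)\,(f\ot1)\,\big(1\ot(w^{-1})_{ji}\big)\in\cld . \]
Starting from $f=1$, we see that $\cld$ contains $f\ot\clu$ for every polynomial $f$ in the $e_i$, so $\cld$ is dense. The action is faithful by (\ref{entries}). It preserves $k$ by Lemma \ref{matrix}(i), so it is isometric.

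\medskip\noindent{\it Universality.}
Any isometric action $(\clq,\alpha)$ preserves $k$, so by Lemma \ref{matrix}(ii) it equals $\alpha_u$ for an admissible $u$. The map $\theta_u:\clu\to\clq$ intertwines the actions and the coproducts, since it does so on the generators $e_i$ and $w_{ij}$. It is the only morphism, because a map intertwining the actions must send $w$ to $u$.
\end{prf}

Theorem 4.8 and Corollary 4.9 of \cite{gos} are special cases.

\begin{crlre}\label{euclid}
The category ${\bf Q}(X,d)$ has a universal object if $X$ is a compact subset of $\IR^n$ with the Euclidean metric. The same holds for any compact metric space $(X,d)$ admitting a map $f:X\to\IR^n$ and a homeomorphism $\psi$ of $\IR^+$ such that $\psi(d(x,y))=|f(x)-f(y)|$ for all $x,y$.
\end{crlre}
\begin{prf}
Take $\phi(t)=\psi(t)^2$. Each function $k_x=|f(x)|^2-2\sum_if_i(x)f_i+|f|^2$ lies in the span of $1,f_1,\ldots,f_n,|f|^2$, so Theorem \ref{main} applies.
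\end{prf}

\section{Examples, and the form of $QISO(X,d)$ for Euclidean sets}

\begin{xmpl}\rm
Every kernel on a finite set has finite rank. So Theorem \ref{main} covers finite metric spaces directly, without the embedding theorem invoked for this purpose in Remark 4.10 of \cite{gos}.
\end{xmpl}

\begin{xmpl}\rm
In the hyperboloid model of real hyperbolic $n$-space, $\cosh d(x,y)=x_0y_0-\sum_{i=1}^nx_iy_i$. Hence every compact subset of hyperbolic space has a quantum isometry group. Closed subsets of spheres with the geodesic metric are covered by $\cos d(x,y)=\langle x,y\rangle$.
\end{xmpl}

Finally, the description of the actions which precedes the existence theorem in \cite{gos} (Lemma 4.7 there) can now be deduced from it. Recall that $A_o(n)$ is the universal $C^*$ algebra generated by the self-adjoint entries of an $n\times n$ matrix $u$ with $u^{-1}=u^t$.

\begin{ppsn}
Let $X\subset\IR^n$ be a compact set not contained in an affine hyperplane, with the Euclidean metric $d$ and coordinate functions $X_1,\ldots,X_n$. There is a point $c\in\IR^n$ such that every isometric action has the form
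\[ \alpha(X_i-c_i1)=\sum_j(X_j-c_j1)\ot u_{ji}, \]
where the $u_{ji}$ are self-adjoint and $u^{-1}=u^t$. In particular, $QISO(X,d)$ is a quantum subgroup of $A_o(n)$.
\end{ppsn}
\begin{prf}
It is enough to treat the universal action $\alpha$. For any $x_0\in X$, the state $f\mapsto h(\alpha(f)(x_0))$ defines an $\alpha$-invariant probability measure $\mu$. Let $c$ be its barycentre, and translate so that $c=0$. Put $k=d^2$. The function $m=\int k_x\,d\mu(x)$ then differs from $\sum_iX_i^2$ by a constant. Integrating (\ref{iso}) in $x$ and using the invariance of $\mu$ gives $\alpha_r(m)=m\ot1$. So $\alpha_r$ fixes $\sum_iX_i^2$, and $\alpha$ preserves the kernel
\[ \langle x,y\rangle=\tfrac12\big(|x|^2+|y|^2-k(x,y)\big). \]
Now apply Lemma \ref{matrix}(ii) to this kernel, with $e_i=X_i$ and $B=I$. The $u_{ji}$ are self-adjoint because the $X_i$ are real, and they generate $QISO(X,d)$ because $\alpha$ is faithful.
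\end{prf}

\end{document}
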